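\documentclass[reqno]{amsart}
\usepackage{amssymb, amsmath}

\renewcommand{\baselinestretch}{1.1}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{claim}{Claim}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{{\epsilon}}
\newcommand{\ok}[1]{{\mathcal{O}_K^{#1}}}
\newcommand{\of}[1]{{\mathcal{O}_F^{#1}}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{Sgn}}

\begin{document}

\title[Lifting problem over varying base fields]{Lifting problem for universal quadratic forms over varying base fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The general lifting problem asks when a quadratic form defined over a totally real field $F$ is universal over a larger totally real field $K$. We prove finiteness theorems in which $F$ is not fixed. In each degree, only finitely many $K$ have a universal diagonal form with coefficients in some proper subfield. For arbitrary forms, we prove the same finiteness for quadratic extensions of fields of class number one. This establishes a conjecture of Kala, Kim and Lee up to finitely many exceptions.
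\end{abstract}

\maketitle

\section{Introduction}

A positive definite quadratic form over a totally real number field $K$ is called universal if it represents every totally positive element of the ring of integers $\ok{}$. Over $\q$, the subject runs from Lagrange's theorem on four squares to the $290$-theorem of Bhargava and Hanke \cite{BH}. By the work of Hsia, Kitaoka and Kneser \cite{HKK}, universal forms exist over every $K$, and they may be taken to be diagonal. Their coefficients, however, are severely constrained. Maa{\ss} \cite{M} found that $x^2+y^2+z^2$ is universal over $\q(\sqrt5)$, and Siegel \cite{Si} proved that no diagonal form with coefficients in $\z$ is universal over any totally real field other than $\q$ and $\q(\sqrt5)$. Siegel's argument has recently been developed further in the proof of Kitaoka's conjecture for classical forms \cite{KKOY}.

Kala and Yatsyna \cite{KY1} asked the same question for all forms with coefficients in $\z$, and named it the lifting problem. Kim and Lee \cite{KL} solved it for cubic and biquadratic fields, and Kala and Yatsyna \cite{KY3} for all fields of degree at most $5$. The only new field that appears is $\q(\zeta_7+\zeta_7^{-1})$. In the general lifting problem, $\q$ is replaced by an arbitrary totally real base field $F$. Building on \cite{KY2}, Kala, Kim and Lee proved the following.

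\begin{thm}[{\cite[Theorem 1.1]{KKL}}]\label{thm:KKL}
Fix a totally real number field $F$ and a positive integer $n$. Then only finitely many totally real extensions $K/F$ of degree $n$ admit an $\of{}$-lattice that is universal over $\ok{}$.
\end{thm}

The proof goes through an auxiliary lattice that depends on $F$. Hence Theorem \ref{thm:KKL} leaves open whether infinitely many fields of one degree can each have a universal form defined over a proper subfield. Our first result rules this out for diagonal forms. It extends Siegel's theorem to all base fields at once, up to finitely many exceptions in each degree.

\begin{thm}\label{main1}
For each $d$, only finitely many totally real number fields $K$ of degree $d$ admit a universal diagonal quadratic form whose coefficients all lie in one proper subfield of $K$. Their discriminants are bounded by an effectively computable function of $d$.
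\end{thm}

Nothing is assumed about the class group or the units of the subfield, and the extension need not be Galois.

Kala, Kr\'asensk\'y and Romeo \cite[Section 6.6]{KKR} asked whether $\of{+}$ can be a criterion set for a proper extension $K$, that is, whether representing $\of{+}$ can force a form to be universal over $\ok{}$. They expected a negative answer, and proved it for $F=\q$ and $F=\q(\sqrt5)$. Applying Theorem \ref{main1} to a diagonal form that is universal over $\of{}$ gives the following.

\begin{cor}
For all but finitely many totally real fields $K$ of a given degree, and for every proper subfield $F$ of $K$, the set $\of{+}$ is not a criterion set for $K$, even for diagonal forms.
\end{cor}

Our second result concerns arbitrary lattices. Kala, Kim and Lee \cite[Theorem 1.2]{KKL} listed the quadratic extensions $K/F$ admitting an $\of{}$-lattice universal over $\ok{}$, for $F$ real quadratic of class number one and discriminant at most $200$, other than $193$. They conjectured that their list is complete among all real quadratic $F$ of class number one. We show that the complete list is finite, and that the same holds for base fields of any given degree.

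\begin{thm}\label{main2}
For each $f$, there are only finitely many quadratic extensions $K/F$ of totally real number fields such that $F$ has degree $f$ and class number one, and some $\of{}$-lattice is universal over $\ok{}$.
\end{thm}

Theorem \ref{main1} follows from Theorem \ref{thm:diagonal}. Theorem \ref{main2} follows from Theorem \ref{thm:quadratic}, which also settles the weak lifting problem for these extensions: for fixed $f$ and $m$, and with finitely many exceptions, some $\of{}$-lattice represents all of $m\ok{+}$ if and only if the relative different divides $m$.

\begin{rmk}
Neither the word ``diagonal'' in Theorem \ref{main1} nor the hypothesis on the class number in Theorem \ref{main2} can simply be deleted. Indeed, Lemma \ref{lem:different} applies with $m=1$ to the unramified extensions $\q(\sqrt5,\sqrt p)/\q(\sqrt{5p})$, where $p\ne5$ is any prime congruent to $1$ modulo $4$.
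\end{rmk}

These results fall short of a full solution of the general lifting problem. Our bounds depend on the degree, and they are too large for the exceptional fields to be enumerated. In particular, we do not show that the list in \cite{KKL} is complete. Non-diagonal forms are treated only under the hypotheses of Theorem \ref{thm:quadratic}.

We now outline the proofs. As in \cite{KL}, we view $\ok{}$ as a lattice in $\R^d$ and work with linear functionals on it and with lines in it. For Theorem \ref{main2}, we find a functional that is nearly integral on every represented element of a certain box. By transference, the box contains an element violating this condition unless $K$ has a generator of bounded size.

For Theorem \ref{main1}, we start from Siegel's observation that a diagonal form can represent an indecomposable only by a single term. This gives many signatures of units, though not all of them. We show that, in these signatures, a long segment of lattice points contains many decomposable points unless its points are proportional over $F$. Repeated decomposition then leads to a contradiction. The main difficulty is to exclude the proportional segments, about which the hypothesis says nothing. We do this by choosing the signature and the notion of size in three different ways.

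Section \ref{sec:prelim} fixes the notation and contains the lemmas on boxes and lines. Section \ref{sec:quadratic} treats quadratic extensions, and Section \ref{sec:diagonal} treats diagonal forms.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and terminologies}
Let $K$ be a totally real number field of degree $d$ and discriminant $\Delta$, and let $F$ be a proper subfield of degree $f$. Let $\rho_1,\dots,\rho_d$ be the real embeddings of $K$. For $x\in K$ we put
\[
\rho(x)=(\rho_1(x),\dots,\rho_d(x)),\qquad \|x\|=\max_i|\rho_i(x)|,
\]
and we write $N$ and $\tr$ for the norm and the trace from $K$ to $\q$. If $x\in\ok{}$ generates $K$, then $\Delta$ divides the discriminant of $x$, so that
\begin{equation}\label{eqn:generator}
\Delta\le(2\|x\|)^{d(d-1)}.
\end{equation}

A \emph{fiber} is the set of all indices $i$ for which $\rho_i$ extends a given embedding of $F$. An element $x\in K$ lies in $F$ if and only if $\rho_i(x)$ is constant on each fiber. When $[K:F]=2$, we write $x'$ for the conjugate of $x$ over $F$, and we number the embeddings so that $\rho_{f+j}(x)=\rho_j(x')$ for $1\le j\le f$.

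The signature $\sgn(x)\in\{\pm1\}^d$ of $x\in K^\times$ is the list of the signs of the $\rho_i(x)$. We denote by $\ok{\e}$ the set of integers of signature $\e$, and by $\ok{+}$ the set of totally positive integers. An element of $\ok{\e}$ is \emph{decomposable} if it is a sum of two elements of $\ok{\e}$, and \emph{indecomposable} otherwise. Multiplication by a unit preserves these properties. Let $U_K$ be the unit group, $U_K^+$ the subgroup of totally positive units, and $U_K^2$ the subgroup of squares. Since $[U_K:U_K^2]=2^d$, we have
\begin{equation}\label{eqn:index}
[\{\pm1\}^d:\sgn(U_K)]=[U_K^+:U_K^2].
\end{equation}

An \emph{$\of{}$-lattice} is a finitely generated torsion-free $\of{}$-module $L$ with a totally positive definite quadratic map $Q:L\to\of{}$. Its bilinear form $B$ is normalized by $B(v,v)=Q(v)$, so $2B(L,L)\subseteq\of{}$. We say that $L$ represents $\alpha$ over $\ok{}$ if $\alpha=Q(v)$ for some $v\in L\otimes_{\of{}}\ok{}$, and that $L$ is universal over $\ok{}$ if this holds for all $\alpha\in\ok{+}$. A \emph{diagonal form} is a form $a_1x_1^2+\dots+a_kx_k^2$ with totally positive integral coefficients. Every totally real number field has a universal diagonal form (see \cite[Proposition 7.1]{KT}).

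We write $\dd_F$ for the different of $F$, and $\dd_{K/F}$ and $\DD_{K/F}$ for the relative different and the relative discriminant. The codifferent of $K$ is $\ok{\vee}=\dd_{K/F}^{-1}\dd_F^{-1}\ok{}$. For a fractional ideal $\mathfrak a$ of $K$, the dual of the lattice $\rho(\mathfrak a)\subset\R^d$ is $\rho(\mathfrak a^{-1}\ok{\vee})$.

\subsection{Boxes and the lattice $\rho(\ok{})$}
We use the following transference theorem.

\begin{lem}\label{lem:transference}
Let $\Lambda\subset\R^d$ be a lattice of full rank and let $b_1,\dots,b_d>0$. Suppose that the dual lattice has no nonzero point $y$ with $|y_i|\le d/b_i$ for all $i$. Then every translate of $\Lambda$ meets the open box $\prod_i(0,b_i)$.
\end{lem}
\begin{proof}
After scaling the coordinates we may assume that all $b_i=1$. By \cite[Theorem 2.2]{Ba}, the product of the covering radius of $\Lambda$ and the length of a shortest nonzero dual vector is at most $d/2$. So the covering radius is less than $1/2$, and every translate of $\Lambda$ meets the open ball inscribed in the box.
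\end{proof}

The next lemma is the familiar device of enlarging an empty box until it is blocked.

\begin{lem}\label{lem:box}
Let $P\subset\R_{>0}^k$ have finitely many points in each bounded set. Assume that, for each $j$, it has points whose coordinates other than the $j$-th are all arbitrarily small. Suppose that $P$ does not meet $(0,\lambda)^k$, and let $I\subseteq\{1,\dots,k\}$. Then there are $w_1,\dots,w_k\ge\lambda$, with $w_i=\lambda$ for $i\notin I$, such that
\begin{enumerate}
\item $P$ does not meet $\prod_i(0,w_i)$;
\item for each $j\in I$ there is $p\in P$ with $p_j=w_j$ and $p_i<w_i$ for all $i\neq j$.
\end{enumerate}
\end{lem}
\begin{proof}
Start with all $w_i=\lambda$. For each $j\in I$ in turn, replace $w_j$ by the least value of $p_j$ among the points $p\in P$ with $p_i<w_i$ for all $i\ne j$. This minimum exists by the assumptions on $P$. At each step the open box stays empty and no $w_i$ decreases, which gives (1) and (2).
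\end{proof}

Let $\e$ be the signature of a unit $\eta$. Then $\eta x^2\in\ok{\e}$ for every nonzero $x\in\ok{}$. By Minkowski's convex body theorem, the set
\[
P_\e=\{(|\rho_1(z)|,\dots,|\rho_d(z)|):z\in\ok{\e}\}
\]
therefore satisfies the first two assumptions of Lemma \ref{lem:box}. By a \emph{gauge} on $\ok{\e}$ we mean a function
\begin{equation}\label{eqn:gauge}
\varphi(z)=\sum_{i=1}^d\frac{|\rho_i(z)|}{w_i},\qquad w_1,\dots,w_d>0,
\end{equation}
such that $\varphi(z)\ge1$ for all $z\in\ok{\e}$. The numbers $w_i$ obtained by applying Lemma \ref{lem:box} to $P_\e$ define a gauge. A gauge is additive on $\ok{\e}$. Hence
\begin{equation}\label{eqn:drop}
\varphi(a)\le\varphi(a+b)-1\quad\text{for all } a,b\in\ok{\e}.
\end{equation}

The proof of the following lemma adapts the argument by which Kala and Yatsyna \cite{KY2} bounded the norms of indecomposables.

\begin{lem}\label{lem:gauge}
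Let $\e$ be the signature of a unit and let $\varphi$ be a gauge on $\ok{\e}$. If $z\in\ok{\e}$ and $\varphi(z)\le t$, then
\[
|N(z)|\le t^d\Delta\qquad\text{and}\qquad \frac{1}{d^dt^{d-1}\Delta}\le\frac{|\rho_i(z)|}{w_i}\le t\quad\text{for all } i.
\]
\end{lem}
\begin{proof}
Let $\eta\in\ok{\e}$ be a unit and put $W=w_1\cdots w_d$. By Minkowski's theorem there is a nonzero $x\in\ok{}$ with $|\rho_i(\eta x^2)|\le w_i(\Delta/W)^{1/d}$ for all $i$. Thus $1\le\varphi(\eta x^2)\le d(\Delta/W)^{1/d}$, that is, $W\le d^d\Delta$. The numbers $|\rho_i(z)|/w_i$ have sum at most $t$, and their product is $|N(z)|/W\ge1/W$. The second assertion follows at once, and the first follows from the inequality of arithmetic and geometric means.
\end{proof}

\subsection{Some lemmas}
Suppose that a diagonal form with coefficients in $\of{}$ is universal over $\ok{}$. A representation of an indecomposable by this form has exactly one nonzero term. So the pair $(K,F)$ satisfies the following condition:
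\begin{equation}\tag{D}\label{D}
\text{every indecomposable of } \ok{+} \text{ equals } cx^2 \text{ for some } c\in\of{+},\ x\in\ok{}.
\end{equation}
We assume \eqref{D} throughout this subsection. Call a signature \emph{admissible} if its products over the fibers are all equal to $1$ or all equal to $-1$. The first lemma combines Siegel's treatment of units with the comparison of signatures under the norm map, as in \cite{EMP}.

\begin{lem}\label{lem:signature}
Every admissible signature is the signature of a unit.
\end{lem}
\begin{proof}
A totally positive unit is indecomposable, since a sum of two elements of $\ok{+}$ has norm greater than $1$. If it equals $cx^2$, then $c$ and $x$ are units. Hence $U_K^+=U_F^+U_K^2$, and $[U_K^+:U_K^2]\le[U_F^+:U_F^2]$.

Let $\nu:\{\pm1\}^d\to\{\pm1\}^f$ be the surjective homomorphism given by the products over the fibers. It sends the signature of $x$ to that of $N_{K/F}(x)$, so $\sgn(U_K)\subseteq\nu^{-1}(\sgn(U_F))$. By \eqref{eqn:index}, these two subgroups of $\{\pm1\}^d$ have indices $[U_K^+:U_K^2]$ and $[U_F^+:U_F^2]$, respectively. They are therefore equal. The lemma follows because $\pm1\in U_F$.
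\end{proof}

The next lemma is the key to Theorem \ref{main1}. Its proof uses divided differences in the manner of Bombieri and Pila \cite{BP}, at all real places simultaneously.

\begin{lem}\label{lem:line}
Let $r\ge2$ be even and put $J=2^{d!}r$. Let $z\in\ok{}$ have admissible signature, and let $u\in\ok{}\setminus Fz$. Suppose that
\[
|\rho_i(z)|\ge\ell\,|\rho_i(u)|\quad\text{for all } i,\qquad\text{where }\ \ell\ge5J^r|N(z)|^{1/r}.
\]
Then $z+ju$ is decomposable for some integer $j$ with $0\le j\le J$.
\end{lem}
\begin{proof}
Suppose not. Since $\ell>2J$, all these elements have the signature of $z$. By Lemma \ref{lem:signature} there is a unit $\eta$ of that signature, and by \eqref{D} we may write
\[
\eta(z+ju)=c_jx_j^2,\qquad c_j\in\of{+},\ x_j\in\ok{},\ 0\le j\le J.
\]
As $\theta=u/z\notin F$, there are indices $a,b$ in one fiber with $\rho_a(\theta)\ne\rho_b(\theta)$. Let $E\subset\R$ be the Galois closure of $K$ and $G=\operatorname{Gal}(E/\q)$. Put $s_j=\rho_a(c_jx_j)\rho_b(x_j)\in\mathcal O_E$. Since $\rho_a(c_j)=\rho_b(c_j)$, for every $g\in G$ we have
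\begin{equation}\label{eqn:conjugates}
g(s_j)=\pm\sqrt{A_g}\,h_g(j),\qquad h_g(t)=\sqrt{(1+p_gt)(1+q_gt)},
\end{equation}
where $A_g=g\rho_a(\eta z)\cdot g\rho_b(\eta z)>0$, $p_g=g\rho_a(\theta)$ and $q_g=g\rho_b(\theta)$. Note that $p_g\ne q_g$, that $|p_g|,|q_g|\le1/\ell$, and that $\prod_g\sqrt{A_g}=|N(z)|^{|G|/d}$.

For each $j$, the signs in \eqref{eqn:conjugates} form one of at most $2^{d!}$ patterns. So there are $j_0<\dots<j_r$ in $[0,J]$ with the same pattern. Put $\Pi=\prod_{k<l}(j_l-j_k)\le J^{r^2}$ and
\[
\omega=\sum_{k=0}^r\frac{\Pi}{\prod_{l\ne k}(j_k-j_l)}\,s_{j_k}\in\mathcal O_E.
\]
By the mean value theorem for divided differences, for each $g$ there is $t_g\in[0,J]$ with
\[
g(\omega)=\pm\Pi\sqrt{A_g}\;\frac{h_g^{(r)}(t_g)}{r!}.
\]

We check that $\omega\neq0$. On the interval $(-\ell,\ell)$, direct differentiation gives
\[
h_g''(t)=-\tfrac14(p_g-q_g)^2(1+p_gt)^{-3/2}(1+q_gt)^{-3/2}.
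\]
For $y>0$ we have $y^{-3/2}=\Gamma(3/2)^{-1}\int_0^\infty s^{1/2}e^{-sy}\,ds$. So $-h_g''$ is an integral of real exponential functions of $t$ against a positive density, and all its derivatives of even order are positive. Since $r$ is even, $h_g^{(r)}(t_g)\ne0$.

On the other hand, $h_g$ extends holomorphically to the disc $|t|<\ell$, where $|h_g|\le2$. As $t_g<\ell/2$, Cauchy's estimate gives $|h_g^{(r)}(t_g)|/r!\le2(2/\ell)^r$. Therefore
\[
1\le\prod_{g\in G}|g(\omega)|\le\Bigl(2J^{r^2}(2/\ell)^r|N(z)|^{1/d}\Bigr)^{|G|}.
\]
This implies $\ell\le4J^r|N(z)|^{1/r}$, contrary to the assumption.
\end{proof}

We deduce that an abundance of points of bounded gauge must come from a line over $F$.

\begin{lem}\label{lem:Fline}
Let $t_0$ be a positive integer, let $c>0$, and put $c_1=c(7d)^{-2t_0-1}$. Assume that $\Delta$ is sufficiently large in terms of $d$, $t_0$ and $c$. Let $\e$ be admissible, and let $\varphi$ be a gauge such that at least $\Delta^c$ elements $z\in\ok{\e}$ satisfy $\varphi(z)\le t_0$. Then there are $z\in\ok{\e}$ with $\varphi(z)\le t_0$ and a real number $\ell\ge\Delta^{c_1}$ such that
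\begin{enumerate}
\item some nonzero $u\in\ok{}$ satisfies $|\rho_i(u)|\le|\rho_i(z)|/\ell^2$ for all $i$;
\item every $u\in\ok{}$ with $|\rho_i(u)|\le|\rho_i(z)|/\ell$ for all $i$ lies in $Fz$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $n(t)$ be the number of $z\in\ok{\e}$ with $\varphi(z)\le t$. Fix an even integer $r>1/c_1$, and let $J$ be as in Lemma \ref{lem:line}. Implied constants depend only on $d$, $t_0$ and $c$.

Suppose that $n(t)\ge\Delta^{s}$ for some $t\le t_0$ and $s\ge7dc_1$. We show that either the lemma holds, or
\begin{equation}\label{eqn:descent}
n(t-\tfrac12)\ge\Delta^{s/(7d)}.
\end{equation}
Put $\ell=\Delta^{s/(3d)}\ge\Delta^{c_1}$. By Lemma \ref{lem:gauge}, the range of each $|\rho_i(z)|$ on the counted points is covered by $O(\ell^2\log\Delta)$ intervals of the form $[y,(1+\ell^{-2})y]$. This gives $O(\Delta^{2s/3}\log^d\Delta)$ cells, which is fewer than $\Delta^s$. Hence two distinct counted points $z,\tilde z$ lie in one cell, and (1) holds for $z$ with $u=z-\tilde z$.

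If (2) also holds, we are done. Otherwise, take $u\in\ok{}\setminus Fz$ with $|\rho_i(u)|\le|\rho_i(z)|/\ell$ for all $i$. For each integer $k$ with $0\le k\le\ell/(2t_0)$, the point $z_k=z+ku$ lies in $\ok{\e}$ and satisfies
\[
\varphi(z_k)\le t+\tfrac12,\qquad u\notin Fz_k,\qquad|\rho_i(z_k)|\ge\tfrac{\ell}{2}|\rho_i(u)|\quad\text{for all } i.
\]
Moreover, $|N(z_k)|\le(t_0+1)^d\Delta$ by Lemma \ref{lem:gauge}. Since $1/r<c_1$ and $\Delta$ is large, Lemma \ref{lem:line} applies to each $z_k$. Thus any $J+1$ consecutive points $z_k$ include a decomposable one. By \eqref{eqn:drop}, each decomposable $z_k$ is a sum of two points counted by $n(t-\frac12)$. So $n(t-\frac12)^2\gg\ell$, which gives \eqref{eqn:descent} for large $\Delta$.

Now start from $(t,s)=(t_0,c)$. If the lemma were false, we could apply \eqref{eqn:descent} $2t_0$ times and obtain $n(0)>0$, which is absurd.
\end{proof}

\section{When $[K:F]=2$: arbitrary lattice case}\label{sec:quadratic}

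In this section we prove the following theorem. Condition \eqref{D} is not assumed here.

\begin{thm}\label{thm:quadratic}
Let $m$ be a positive integer, and let $K/F$ be a quadratic extension of totally real number fields such that the ideal $\dd_F\DD_{K/F}$ of $F$ is principal. Put $C=7mfd$, and assume that
\[
\Delta>\bigl(2C(2C^d)^f\bigr)^{d(d-1)}.
\]
Then some $\of{}$-lattice represents every element of $m\ok{+}$ over $\ok{}$ if and only if $m\in\dd_{K/F}$.
\end{thm}

If $F$ has class number one, then $\dd_F\DD_{K/F}$ is principal. Moreover $1\notin\dd_{K/F}$, since by class field theory $F$ has no unramified totally real quadratic extension. So Theorem \ref{main2} follows from the case $m=1$ together with Hermite's theorem that only finitely many number fields have bounded discriminant.

The ``if'' part of Theorem \ref{thm:quadratic} holds in general.

\begin{lem}\label{lem:different}
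Let $K/F$ be any extension of totally real number fields. If a positive integer $m$ lies in $\dd_{K/F}$, then some $\of{}$-lattice represents every element of $m\ok{+}$ over $\ok{}$.
\end{lem}
\begin{proof}
For a totally positive $\alpha\in\dd_{K/F}$, let $L_\alpha$ be the $\of{}$-module $\dd_{K/F}^{-1}$ with $Q(x)=\tr_{K/F}(\alpha x^2)$. This is an $\of{}$-lattice. Since $\dd_{K/F}^{-1}$ is the dual of the projective $\of{}$-module $\ok{}$, we have $L_\alpha\otimes\ok{}\cong\operatorname{End}_{\of{}}(\ok{})$. The identity map corresponds to $v=\sum_ix_i^*\otimes x_i$, where $(x_i)$ and $(x_i^*)$ are dual bases of $K/F$. We have $\sum_ix_i^*x_i=1$, because $\sum_i\tr_{K/F}(\beta x_ix_i^*)=\tr_{K/F}(\beta)$ for all $\beta\in K$. Hence
\[
Q(v)=\sum_{i,j}\tr_{K/F}(\alpha x_i^*x_j^*)\,x_ix_j=\alpha\sum_ix_i^*x_i=\alpha.
\]
If $a_1,\dots,a_k$ are the coefficients of a universal diagonal form over $\ok{}$, then $L_{ma_1}\perp\dots\perp L_{ma_k}$ has the required property.
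\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quadratic}]
Write $\dd=\dd_{K/F}$ and $\DD=\DD_{K/F}$. Suppose that $m\notin\dd$ and that an $\of{}$-lattice $L$ represents all of $m\ok{+}$ over $\ok{}$. Recall that $x-x'\in\dd$ for all $x\in\ok{}$, and that $\dd^2=\DD\ok{}$. Let $\kappa\in F$ generate $(\dd_F\DD)^{-1}$. Then $\ok{\vee}=\kappa\dd$, so the dual of $\rho(\dd)$ is $\rho(\kappa\ok{})$.

We first derive a necessary condition for representability; compare \cite[Section 4]{KKL}. Let $\beta=Q(v)$ with $v\in L\otimes\ok{}$, and let $v'$ be the conjugate of $v$. Since $v-v'\in L\otimes\dd$, we have
\[
\beta+\beta'-2B(v,v')=Q(v-v')\in\dd^2\cap F=\DD.
\]
Multiplying by $\kappa$ and taking the trace from $F$ to $\q$ gives a rational integer. By the Cauchy--Schwarz inequality at each embedding,
\begin{equation}\label{eqn:near}
\operatorname{dist}\bigl(\tr(\kappa\beta),\z\bigr)\le2\sum_{j=1}^f|\rho_j(\kappa)|\sqrt{\rho_j(\beta)\rho_{f+j}(\beta)}.
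\end{equation}

The homomorphism $\chi:\ok{}\to\q/\z$ given by $\chi(\alpha)=\tr(m\kappa\alpha)$ vanishes on $\dd$. It is nonzero, because $m\kappa\notin\kappa\dd=\ok{\vee}$. Every nonzero subgroup of $\q/\z$ meets $[\frac13,\frac23]$. So there is a coset $\alpha_0+\dd$ in $\ok{}$ on which $\operatorname{dist}(\tr(m\kappa\alpha),\z)\ge\frac13$.

Put $M=2C^d$ and
\[
b_j=\frac{M^{j}}{7mf|\rho_j(\kappa)|},\qquad b_{f+j}=\frac{M^{-j}}{7mf|\rho_j(\kappa)|}\qquad(1\le j\le f).
\]
If some $\alpha\in\alpha_0+\dd$ satisfied $0<\rho_i(\alpha)<b_i$ for all $i$, then \eqref{eqn:near} with $\beta=m\alpha$ would give $\frac13\le\frac27$. Hence $\rho(\alpha_0+\dd)$ misses this box. By Lemma \ref{lem:transference}, there is a nonzero $x\in\ok{}$ with $|\rho_i(\kappa x)|\le d/b_i$ for all $i$, that is,
\[
|\rho_j(x)|\le CM^{-j},\qquad|\rho_{f+j}(x)|\le CM^{j}\qquad(1\le j\le f).
\]
The product of these $d$ bounds is $C^d$, whereas $|N(x)|\ge1$. So the numbers $|\rho_i(x)|$ lie in the intervals $[C^{1-d}M^k,CM^k]$ with $k=\pm1,\dots,\pm f$, one in each. These intervals are disjoint since $M>C^d$. Thus $x$ generates $K$, and $\|x\|\le CM^f$. By \eqref{eqn:generator}, this contradicts the assumption on $\Delta$.
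\end{proof}

\section{Diagonal form case}\label{sec:diagonal}

In this section we prove the following theorem, which implies Theorem \ref{main1} by Hermite's theorem.

\begin{thm}\label{thm:diagonal}
There is an effectively computable $\Delta_0(d)$ with the following property. If $K$ is a totally real field of degree $d$ and discriminant $\Delta>\Delta_0(d)$, and $F$ is any proper subfield of $K$, then some indecomposable of $\ok{+}$ is not of the form $cx^2$ with $c\in\of{+}$ and $x\in\ok{}$.
\end{thm}

Throughout the section we assume that \eqref{D} holds and that $\Delta$ is large in terms of $d$, and we derive a contradiction. Every lower bound imposed on $\Delta$, here and in Lemma \ref{lem:Fline}, is effectively computable. The first step shows that all small integers of $K$ lie in $F$.

\begin{lem}\label{lem:small}
There is $\tau=\tau(d)>0$ such that $\|\omega\|>\Delta^{\tau}$ for every $\omega\in\ok{}\setminus F$.
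\end{lem}

We postpone the proof of the lemma and first deduce the theorem from it.

\begin{proof}[Proof of Theorem \ref{thm:diagonal}]
Put $T=\Delta^\tau$. We distinguish two cases according to the relative degree.

\medskip
\noindent{\bf (Case 1)} $[K:F]=2$.

Let $V=\{x-x':x\in\ok{}\}$. The map $(\rho_1,\dots,\rho_f)$ embeds $V$ as a lattice of full rank in $\R^f$. A nonzero $v\in V$ satisfies $v'=-v$, so it lies outside $F$, and $\|v\|>T$ by Lemma \ref{lem:small}. We apply Lemma \ref{lem:box}, with $\lambda=T$ and $I=\{1,\dots,f\}$, to the set of points $(|\rho_1(v)|,\dots,|\rho_f(v)|)$ with $0\ne v\in V$; its assumptions hold by Minkowski's theorem. We obtain $w_1,\dots,w_f\ge T$ and $v_1,\dots,v_f\in V$ such that $|\rho_i(v_j)|\le w_i$, with equality for $i=j$, and
\begin{equation}\label{eqn:Vempty}
\max_{1\le j\le f}\frac{|\rho_j(v)|}{w_j}\ge1\quad\text{for all nonzero } v\in V.
\end{equation}

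Consider the sums $y=a_1v_1+\dots+a_fv_f$ with $a_j\in\{0,1,\dots,f\}$. When all the other coefficients are fixed, at most one value of $a_j$ gives $|\rho_j(y)|<w_j/2$. This excludes at most $f(f+1)^{f-1}$ of the $(f+1)^f$ choices. So we may fix $y$ with $|\rho_j(y)|\ge w_j/2$ for all $j$.

Let $\e=\sgn(y)$. Since $y'=-y$, this signature has exactly one $-1$ in each fiber, and so it is admissible. Put $w_{f+j}=w_j$ and define $\varphi$ by \eqref{eqn:gauge}. For $z\in\ok{\e}$, the numbers $\rho_j(z)$ and $\rho_{f+j}(z)$ have opposite signs. Hence $z-z'\ne0$ and
\[
\varphi(z)=\sum_{j=1}^f\frac{|\rho_j(z-z')|}{w_j}.
\]
By \eqref{eqn:Vempty}, $\varphi$ is a gauge. For each integer $k$ with $0\le k<T/2$, we have $y+k\in\ok{\e}$ and $\varphi(y+k)=\varphi(y)\le2f^3$.

Thus Lemma \ref{lem:Fline} applies with $t_0=2f^3$ and $c=\tau/2$. Let $z$ and $\ell$ be as in that lemma, and let $u$ be as in its part (1). By part (2), $u=\gamma z$ with $\gamma\in F^\times$, and $\|\gamma\|\le\ell^{-2}$. Then $u-u'=\gamma(z-z')$ is a nonzero element of $V$, and
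\[
\frac{|\rho_j(u-u')|}{w_j}\le\frac{\varphi(z)}{\ell^2}\le\frac{2f^3}{\ell^2}<1\qquad(1\le j\le f).
\]
This contradicts \eqref{eqn:Vempty}.

\medskip
\noindent{\bf (Case 2)} $[K:F]\ge3$.

Number the embeddings so that $1,2,3$ lie in one fiber, and let
\[
\e=(-1,-1,1,\dots,1).
\]
This signature is admissible. It is not constant on that fiber, so $\ok{\e}$ is disjoint from $F$. By Lemma \ref{lem:small}, we may apply Lemma \ref{lem:box} to $P_\e$ with $\lambda=T/(2d)$ and $I=\{1,2\}$. We obtain a gauge $\varphi$ with $w_1,w_2\ge\lambda$ and $w_i=\lambda$ for $i\ge3$. For $z\in\ok{\e}$ put
\[
\mu(z)=\min\bigl(|\rho_1(z)|,|\rho_2(z)|\bigr).
\]
The sum $y$ of the two elements given by Lemma \ref{lem:box}(2) satisfies $\varphi(y)\le2d$ and $\mu(y)\ge\lambda$.

\begin{claim}
Let $\sqrt\lambda\le H\le\lambda/d$, and let $z\in\ok{\e}$ satisfy $\varphi(z)\le2d$ and $\mu(z)\ge H$. Then there is $\tilde z\in\ok{\e}$ with $\varphi(\tilde z)\le\varphi(z)-\frac12$ and $\mu(\tilde z)\ge H/20$.
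\end{claim}

For large $\Delta$ we have $20^{-4d}\lambda/d\ge\sqrt\lambda$. So, starting from $z=y$ and $H=\lambda/d$, we may apply the claim $4d$ times. This yields an element of $\ok{\e}$ with $\varphi\le0$, a contradiction. It remains to prove the claim.

For each integer $k$ with $H/8\le k\le H/2$, the element $z+k$ lies in $\ok{\e}$, and
\[
\mu(z+k)\ge H/2,\qquad \rho_i(z+k)\ge H/8\ \ (i\ge3),\qquad\varphi(z+k)\le\varphi(z)+\frac{dk}{\lambda}\le\varphi(z)+\frac12.
\]
In particular $z+k\notin F$, and $|N(z+k)|\le(2d+1)^d\Delta$ by Lemma \ref{lem:gauge}. Since $H/8\ge\Delta^{\tau/3}$ for large $\Delta$, Lemma \ref{lem:line} applies to $z+k$ with $u=1$, $\ell=H/8$ and a fixed even $r>3/\tau$. We use it at $k=\lceil H/8\rceil$ and at $k=\lceil3H/8\rceil$. As $J$ depends only on $d$, we obtain integers $k_1,k_2\in[H/8,H/2]$ with $k_2-k_1>H/5$ and decompositions
\[
z+k_1=a_1+b_1,\qquad z+k_2=a_2+b_2,\qquad a_1,a_2,b_1,b_2\in\ok{\e}.
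\]
By \eqref{eqn:drop}, all four summands have gauge at most $\varphi(z)-\frac12$. So it suffices to show that one of them has $\mu\ge H/20$.

Suppose not. Since $\mu(z+k_j)\ge H/2$, the elements $a_j$ and $b_j$ cannot both have absolute value less than $H/20$ at $\rho_1$, nor can they at $\rho_2$. After interchanging $a_j$ and $b_j$ if necessary, we therefore have
\[
-H/20<\rho_2(a_j)<0\qquad\text{and}\qquad-H/20<\rho_1(b_j)<0\qquad(j=1,2).
\]
Consider
\[
\omega=a_2-a_1=(k_2-k_1)-(b_2-b_1).
\]
The first expression gives $|\rho_2(\omega)|<H/20$, and the second gives $3H/20<\rho_1(\omega)<H$. Hence $\rho_1(\omega)\neq\rho_2(\omega)$, so $\omega\notin F$. For $i\ge3$, both $\rho_i(a_1)$ and $\rho_i(a_2)$ lie in $(0,2d\lambda]$, because $\varphi(a_j)\le2d$ and $w_i=\lambda$. Thus $\|\omega\|\le2d\lambda=T$, contrary to Lemma \ref{lem:small}. This proves the claim, and with it the theorem.
\end{proof}

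\begin{proof}[Proof of Lemma \ref{lem:small}]
Put $\lambda=\Delta^{1/d^2}$. We first show that there is an admissible signature $\e$ such that $\|z\|\ge\lambda$ for all $z\in\ok{\e}$.

Suppose not. For any indices $i<j$ there is a signature with exactly one $-1$ in each fiber, whose entries at $i$ and $j$ are $-1$ and $1$. This signature is admissible. Hence there is $z_{ij}\in\ok{}$ with $\|z_{ij}\|<\lambda$ and $\rho_i(z_{ij})\ne\rho_j(z_{ij})$. For $x=\sum_{i<j}a_{ij}z_{ij}$, the product $\prod_{i<j}(\rho_i(x)-\rho_j(x))$ is a nonzero polynomial of degree less than $d^2$ in the $a_{ij}$. So it is nonzero for some choice of $a_{ij}\in\{0,1,\dots,d^2\}$. The resulting $x$ generates $K$, and $\|x\|\le d^4\lambda$. By \eqref{eqn:generator}, we get $\Delta\le(2d^4)^{d(d-1)}\Delta^{1-1/d}$, which is false for large $\Delta$.

Fix such an $\e$, and apply Lemma \ref{lem:box} to $P_\e$ with $I=\{1,\dots,d\}$. Let $\varphi$ be the resulting gauge, and let $y$ be the sum of the $d$ elements given by Lemma \ref{lem:box}(2). Then $\varphi(y)\le d^2$, and $|\rho_i(y)|\ge w_i\ge\lambda$ for all $i$. For each integer $k$ with $0\le k<\lambda$, we therefore have $y+k\in\ok{\e}$ and $\varphi(y+k)\le d^2+d$.

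Thus Lemma \ref{lem:Fline} applies with $t_0=d^2+d$ and $c=1/d^2$. Let $\tau$ be the corresponding constant $c_1$, which depends only on $d$. Let $z$ and $\ell\ge\Delta^\tau$ be as in that lemma, and let $u\neq0$ be as in its part (1). If $\omega\in\ok{}$ satisfies $\|\omega\|\le\Delta^\tau$, then part (2) applies to both $u$ and $\omega u$. So both lie in $Fz$, and hence $\omega\in F$.
\end{proof}

\end{document}
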